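\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Nearly Tight Prophet Inequalities for the Two-Sided Game of Googol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the two-sided game of Googol, $n$ cards carry arbitrary non-negative numbers on both sides. A random side of each card is shown, the hidden sides are revealed in random order, and a player must stop at one of them. We study the prophet objective, which compares the expected selected value with the expected maximum hidden value. The optimal ratio was known to lie between $0.635$ and $\ln 2\approx 0.693$. We show that it lies between $0.669$ and $0.6786$.

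Our algorithm uses only comparisons, and it is known that no such algorithm can do better than about $0.671$. It follows a rule based on ranks, and departs from it when it can certify that the card just flipped has the largest smaller side in the deck. The guarantee of $0.669$ carries over to the prophet secretary problem with one sample from each distribution. Our upper bound holds for all algorithms, including those that use the numerical values.
\end{abstract}

\section{Introduction}

The game of Googol asks a player to turn over numbered cards in random order and to stop at the largest number. Correa, Cristi, Epstein and Soto \cite{CCES20} introduced a version in which the player has some prior information. In their \emph{two-sided game of Googol} an adversary writes a number on each side of each card, and a fair coin decides which side faces up. The player sees all the face-up numbers, flips the cards in uniformly random order, and may keep only the number just revealed. In the \emph{secretary} variant she wants the largest hidden number. In the \emph{prophet} variant she wants her expected reward to be a large fraction of the expected largest hidden number.

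The game is a combinatorial model of optimal stopping from data. If the two sides of card $i$ are independent draws from a distribution $F_i$, we obtain the prophet secretary problem \cite{EHLM15} with a single sample from each distribution, in the spirit of Azar, Kleinberg and Weinberg \cite{AKW14}. Every guarantee for the game is therefore a guarantee for that problem. For adversarial order, one sample already gives the optimal ratio $1/2$ \cite{W18,RWW20}. For random order and known distributions, Chen et al.\ \cite{CHLT24} obtain $0.688$, and a recent preprint of Li \cite{Li26b} reaches $0.7005$. Cristi and Ziliotto \cite{CZ24} show that a large constant number of samples per distribution is almost as good as full knowledge.

The secretary variant of the game is now well understood. The bound $0.4529$ of \cite{CCES20} was raised to $0.5009$ by Nuti and Vondr\'ak \cite{NV23}, and Li \cite{Li26a} attained the optimal constant $0.5024\ldots$ for comparison-based algorithms.

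For the prophet variant, to our knowledge, the best guarantee is still the main theorem of \cite{CCES20}, which gives $\frac{4-5\ln2}{5-6\ln2}\approx0.635$. The same is true of the single-sample prophet secretary problem. The best general upper bound is $\ln 2$, proved by Correa, D\"utting, Fischer and Schewior \cite{CDFS19} for i.i.d.\ values. More is known when $2n$ arbitrary numbers are split at random into $n$ samples and $n$ online values. In that model the optimal ratio of comparison-based algorithms tends to a constant $\alpha(1/2)\approx0.671$ \cite{CCES21}. The model is the two-sided game with a uniformly random pairing of the numbers, so $\alpha(1/2)$ is also an upper bound for comparison-based algorithms in the game. The algorithm of \cite{CCES21} does not handle adversarial pairings.

\subsection{Our results}

Our main result is a comparison-based algorithm with ratio $0.669$ on every instance of the two-sided game. This is within about $0.003$ of the best possible for such algorithms.

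The difficulty comes from a card with two large sides. Such a card guarantees the prophet a large value, so the player must sometimes accept its smaller side. But a card may only appear to be of this kind, because a better one has not been flipped yet. Our algorithm accepts a smaller side only if it can \emph{certify} that no card has a larger smaller side. It also randomizes its decision so that the analysis does not depend on the rank of the other side of that card. All instances then reduce to a family with one integer parameter, and the proof ends with a short table of elementary integrals.

Our second result is that no algorithm has a ratio above $0.6786$. Thus $\ln2$ is not the answer for the two-sided game, and the game is strictly harder than the prophet secretary problem with known distributions. The upper bound uses adversarial cards, and we do not claim it for independent samples. Table \ref{tab:summary} collects the bounds.

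We do not determine the exact optimal ratio. In particular, we neither prove nor refute that $\alpha(1/2)$ can be attained in the two-sided game.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
Prophet objective & Lower bound & Upper bound\\
\midrule
Two-sided game, comparison-based & $0.635$ \cite{CCES20} $\to\mathbf{0.669}$ & $\approx0.671$ \cite{CCES21}\\
Two-sided game, all algorithms & $0.635$ \cite{CCES20} $\to\mathbf{0.669}$ & $\ln2$ \cite{CDFS19} $\to\mathbf{0.6786}$\\
Single-sample prophet secretary & $0.635$ \cite{CCES20} $\to\mathbf{0.669}$ & $\ln 2$ \cite{CDFS19}\\
\bottomrule
\end{tabular}
\caption{Bounds on the optimal ratio. Those in bold are proved in this paper.}
\label{tab:summary}
\end{table}

Several ingredients come from earlier work. We use random arrival times and stochastic dominance as in \cite{CCES20}, and the first pair in the ranking as in Wang \cite{W18}. The rank rule and the product formula for its survival probability are from \cite{CCES21}, and rules of this form go back to Mucci \cite{M73}. The algorithms of \cite{CCES20} and \cite{Li26a} also take into account how the revealed number compares with the other side of its card. Randomizing so as to meet prescribed acceptance probabilities is standard (see, e.g., \cite{A14}), as is the use of a rare, very large value in upper bounds.

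\subsection{Preliminaries and notation}

\paragraph{Formal problem statement.} An instance consists of $n$ cards with $2n$ distinct non-negative numbers. Card $i$ has sides $a_i>b_i$, and we index the cards so that $a_1>\dots>a_n$. The player does not know these indices. Each card independently has a uniformly random side facing up, and $\DD$ is the set of hidden numbers. The cards are flipped in uniformly random order. We write $\ALG$ both for an algorithm and for the value it selects, which is $0$ if it never stops. It is \emph{$\alpha$-competitive} if $\E(\ALG)\ge\alpha\,\E(\max\DD)$ on every instance.

\paragraph{The key card.} Let $b=b_c$ be the largest of the smaller sides. We call card $c$ the \emph{key card}. Let $K$ be the number of indices $i$ with $a_i>b$, so that $c\le K$. The largest numbers of the instance are $a_1>\dots>a_K>b$. Since one side of the key card is hidden, $\max\DD$ is always one of these numbers. Moreover, $\PP(\max\DD\ge a_j)=1-2^{-j}$ for $j\le K$. This gives the following.

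\begin{obs}\label{obs:dom}
If $\PP(\ALG\ge a_j)\ge\alpha(1-2^{-j})$ for all $j\le K$, and $\PP(\ALG\ge b)\ge\alpha$, then $\E(\ALG)\ge\alpha\,\E(\max\DD)$.
\end{obs}

\paragraph{Random arrival times.} We use a clock that runs \emph{down} from $1/2$ to $0$. The player draws $n$ independent uniform numbers in $(0,1/2)$ and assigns them to the flips in decreasing order. In this way the cards get independent uniform flipping times $z_i$. Put $\xi_i=z_i$ if $a_i$ is hidden, and $\xi_i=z_i+1/2$ if $a_i$ faces up. The $\xi_i$ are independent and uniform in $(0,1)$. When the clock shows $x$, the value $a_i$ has been \emph{seen} if $\xi_i>x$, and card $i$ has been flipped if $\xi_i\in(x,1/2)\cup(x+1/2,1)$. We ignore events of probability zero.

\section{Basic algorithms and statement of our results}
\label{sec:alg}

Fix the thresholds
\[
(x_1,\dots,x_7)=(0.5,\ 0.166,\ 0.098,\ 0.06,\ 0.037,\ 0.026,\ 0.026),\qquad x_q=0\ \text{ for } q\ge8,
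\]
and let $T_r=\prod_{q=1}^r(1-x_q)$, with $T_0=1$.

\paragraph{The rank rule ($R_K$).} This rule looks only at $a_1,\dots,a_K$. If $a_i$ is revealed at time $x$ and is the $q$-th largest of these values seen so far, the rule stops if and only if $x\le x_q$. The player cannot run $R_K$, since she does not know which cards it involves. It serves as our benchmark.

\paragraph{Certified cards.} The \emph{level} of a card is the largest number seen on it so far. When card $i$ is flipped the player knows $a_i$ and $b_i$, and she computes
\[
q=1+\#\{\text{other cards with level above }a_i\},\qquad r=\#\{\text{other cards with level above }b_i\}.
\]
The card is \emph{certified} if each of these $r$ cards has already been flipped and has its smaller side below $b_i$. Only the key card can be certified, because a card $l$ with $b_l>b_i$ always has level above $b_i$.

\paragraph{The certified rank algorithm ($\ALG$).} Let $H=0.465$. When card $i$ is flipped at time $x$, apply the first of the following steps whose condition holds. If none holds, continue to the next card.
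\begin{enumerate}
\item If a card flipped earlier has both sides above the revealed value, continue.
\item If $a_i$ is revealed, $r=0$ and $x>H$, continue. From then on, ignore these four steps and stop at the first revealed value above $b_i$.
\item If $a_i$ is revealed and $x\le x_q$, stop.
\item If the card is certified, stop with probability $d_{r,q}(x)/W_{r,q}(x)$, defined below.
\end{enumerate}
Note that the card in Step 2 is certified, since $r=0$.

\paragraph{The stopping probabilities.} For $x\in(0,1/2)$ and $1\le q\le r+1$, let
\[
f_s(x)=1-x-\max\{x,x_s\},\qquad w_r=\prod_{s=1}^r f_s,\qquad W_{r,q}=\ind{x>x_q}\,w_r+\prod_{s\le r+1,\ s\ne q}f_s .
\]
As we will see, $W_{r,q}$ measures how often Step 4 is reached. Next, fix
\[
(y_0,\dots,y_5)=(0.252,\ 0.218,\ 0.139,\ 0.078,\ 0.033,\ 0.004).
\]
Writing $\Phi_r(x)=\int_x^{1/2}\varphi_r(y)\,dy$, define
\begin{align*}
\varphi_0&=\ind{x\le y_0},\\
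\varphi_1&=(\tfrac12-x)\ind{x\le x_2}+(1-2x)\ind{x_2<x\le y_1}+(y_0-x)\ind{y_1<x\le y_0},\\
\varphi_2&=w_2\ind{x\le y_2}+\bigl(\ind{x>x_2}+\ind{x>x_3}\bigr)\Phi_1,\\
\varphi_r&=w_r\ind{x\le y_r}\quad(r=3,4,5),\qquad\qquad \varphi_r=0\quad(r\ge6).
\end{align*}
Finally, let $\nu_{r,q}(x)$ be the number of $s\le r+1$ with $s\neq q$ and $x>x_s$, and put
\[
d_{r,q}=\varphi_r-\nu_{r,q}\Phi_{r-1}\quad\text{if } r\in\{1,2\},\qquad\qquad d_{r,q}=\varphi_r\quad\text{otherwise.}
\]

Our two results are the following.

\begin{thm}\label{thm:lower}
On every instance of the two-sided game of Googol, $\E(\ALG)\ge0.669\,\E(\max\DD)$. The same ratio holds for the single-sample prophet secretary problem.
\end{thm}

\begin{thm}\label{thm:upper}
No algorithm for the two-sided game of Googol is $0.6786$-competitive, even if it is randomized and uses the numerical values.
\end{thm}

We close this section by checking that Step 4 is well defined.

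\begin{lem}
For all $r$ and all $q\le r+1$ we have $0\le d_{r,q}\le W_{r,q}$.
\end{lem}
\begin{proof}
Since $0<f_1\le f_2\le\cdots$, we have $W_{r,q}\ge(1+\ind{x>x_q})w_r$. This settles $r=0$ and $r\ge3$.

Let $r=1$. For $x>x_2$ we have $f_2=2f_1$. Hence, for both values of $q$,
\[
W_{1,q}\ge(1+\ind{x>x_2})f_1\ge\varphi_1\ge\ind{x>x_2}\Phi_0\ge\nu_{1,q}\Phi_0 .
\]

For $r=2$ we have $d_{2,q}=w_2\ind{x\le y_2}+\ind{x>x_q}\Phi_1$, so it is enough to show $\Phi_1\le w_2$. The function $\Phi_1$ vanishes above $y_0$, and on $(0,y_0]$ we have $\Phi_1\le\Phi_1(0)<0.102<w_2(y_0)\le w_2$.
\end{proof}

\section{Maximizing the expected value}

In this section we prove Theorem \ref{thm:lower}. We first compute the distribution of the rank rule. We then bound the effect of Steps 2 and 4, and after that the effect of the cards below $b$. All the resulting bounds depend on the instance only through $K$, and we combine them in Section \ref{sec:combined}.

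\subsection{Analysis of the rank rule}

\begin{lem}\label{lem:survive}
The rule $R_K$ has not stopped by time $x$ if and only if, for every $q$, the $q$-th largest of the seen values among $a_1,\dots,a_K$ has $\xi>x_q$.
\end{lem}
\begin{proof}
Suppose the $q$-th largest seen value has $\xi\le x_q$. Its rank was at most $q$ when it was revealed, so the rule stopped then or earlier.

Conversely, suppose the rule stopped at a time $\xi\le x_q$ on a value of rank $q$. Only $q-1$ larger values had been seen at that moment. So the $q$ largest values seen at time $x$ include this value or one revealed later. That value has some rank $q'\le q$ and an arrival time at most $\xi\le x_q\le x_{q'}$.
\end{proof}

Let $p_{K,i}$ be the probability that $R_K$ selects $a_i$, and write $p_K=p_{K,1}$. Note that $p_1=1/2$.

\begin{lem}\label{lem:rank}
The rule $R_K$ stops with probability $1-T_K$. For every $i\le K$,
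\[
p_{K,i}-p_{K+1,i}=\delta_K:=\sum_{r=0}^{K-1}\binom{K-1}{r}\frac{T_r\,x_{r+1}^{K+1-r}}{(K-r)(K+1-r)} .
\]
Consequently, for every $j\le K$,
\begin{equation}\label{eq:cum}
\sum_{i=1}^jp_{K,i}=1-T_j-j\,(p_j-p_K).
\end{equation}
\end{lem}
\begin{proof}
Let $\pi_r(x)=\prod_{q\le r}(1-\max\{x,x_q\})$. By Lemma \ref{lem:survive}, the probability that the set of seen indices at time $x$ is $V$ and the rule has not stopped equals $x^{K-|V|}\pi_{|V|}(x)$. Letting $x\to0$ gives the first claim. We also obtain
\[
p_{K,i}=\int_0^{1/2}\sum_{V\subseteq[K]\setminus\{i\}}x^{K-1-|V|}\,\pi_{|V|}(x)\,\ind{x\le x_{1+|V\cap[i-1]|}}\,dx .
\]
Adding the value $a_{K+1}$ replaces $\pi_r$ in this formula by $x\pi_r+\pi_{r+1}=\pi_r-\pi_r\,(x_{r+1}-x)_+$. The correction is nonzero only for $x<x_{r+1}$. For such $x$ the indicator equals $1$ and $\pi_r=T_r$. Integrating the correction gives $\delta_K$. Identity \eqref{eq:cum} holds for $K=j$ by the first claim, and both of its sides decrease by $j\delta_K$ when $K$ increases by one.
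\end{proof}

\subsection{Analysis of the key card}

The \emph{reduced run} is the run of $\ALG$ in which every stop on one of the cards $K+1,\dots,n$ is suppressed. It has the following properties.

Step 1 never applies to the values $a_1,\dots,a_K,b$. When $a_i$ with $i\le K$ is revealed, the number $q$ is its rank among the seen values in $a_1,\dots,a_K$. Steps 2 and 4 apply only to the key card. When that card is flipped we have $r=|V|$, where
\[
V=\{i\le K:\ i\ne c,\ a_i\text{ has been seen}\},
\]
and the card is certified if and only if all cards in $V$ have been flipped. Thus the reduced run agrees with $R_K$ unless it applies Step 2, which we call an \emph{exchange}, or stops in Step 4, which we call an \emph{early stop}. In the analysis we let $R_K$ continue on its own after an early stop.

For $V\subseteq[K]\setminus\{c\}$, let $G(V,x)$ be the event that, at time $x$, the seen indices in $[K]$ are $V\cup\{c\}$, an early stop has occurred, and $R_K$ has not stopped. The next lemma explains our choice of $d_{r,q}$: the rank of $a_c$ disappears from the formulas.

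\begin{lem}\label{lem:early}
Let $V\subseteq[K]\setminus\{c\}$, $r=|V|$ and $s=K-1-r$.
\begin{enumerate}
\item[(i)] If $r\le2$, then the time at which $G(V,\cdot)$ becomes true has density $x^s\varphi_r(x)$, and $\PP(G(V,x))=x^s\Phi_r(x)$.
\item[(ii)] If $r\ge3$, then early stops with seen indices $V\cup\{c\}$ occur with density $x^s\varphi_r(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $q$ be the rank of $a_c$ in $V\cup\{c\}$. We first compute the density with which Step 4 is reached at time $x$ with the set $V$. The $s$ unseen values contribute a factor $x^s$. Consider a card in $V$ whose larger side has rank $l$ among the values seen just before the flip. By Lemma \ref{lem:survive} it must have $\xi>\max\{x,x_l\}$. It must also have been flipped, so $\xi\notin(1/2,1/2+x)$. These two conditions hold with probability $f_l(x)$.

If $b$ is revealed, then $\xi_c=x+1/2$, and the cards in $V$ have the ranks in $[r+1]\setminus\{q\}$. If $a_c$ is revealed, then $\xi_c=x$, the cards in $V$ have ranks $1,\dots,r$, and Step 4 is reached only if $x>x_q$. The two cases add up to $x^sW_{r,q}(x)$. Hence early stops with the set $V$ have density $x^sd_{r,q}(x)$. This proves (ii).

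We prove (i) by induction on $r$. The event $G(V,\cdot)$ can become true at time $x$ in two ways. The first is an early stop at time $x$. The second, for $r\ge1$, is that $G(V\setminus\{v\},\cdot)$ holds for some $v\in V$, and $a_v$ is revealed at time $x$ and rejected by $R_K$. There are $\nu_{r,q}(x)$ indices $v$ that would be rejected. Given the past, the arrival times of unseen values are independent and uniform in $(0,x)$. So by induction each such $v$ contributes density $x^s\Phi_{r-1}(x)$. By the definition of $d_{r,q}$, the total is $x^s\varphi_r(x)$.

Once it becomes true at time $y$, the event remains true until another value is revealed. Therefore $\PP(G(V,x))=\int_x^{1/2}y^s\varphi_r(y)(x/y)^s\,dy=x^s\Phi_r(x)$.
\end{proof}

Define
\[
E_K=\frac{2^{-K}-H^K}{K},\qquad m_{r,s}=\int_0^{1/2}x^s\varphi_r(x)\,dx,\qquad
\widetilde m_{r,s}=\begin{cases}m_{r,s}/s&\text{if } r\le1,\\ m_{r,s}&\text{if } r\ge2.\end{cases}
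\]

\begin{lem}\label{lem:reduced}
Let $Z$ be the value selected by the reduced run. Then
\begin{align*}
\PP(Z=a_c)&\ge p_{K,c}-E_K,\\
\PP(Z=a_i)&\ge p_{K,i}+\frac{E_K}{K-1}-\sum_{r=0}^{K-2}\binom{K-2}{r}\widetilde m_{r,K-1-r}\qquad(i\le K,\ i\ne c),\\
\PP(\text{the reduced run stops})&\ge1-T_K+m_{K-1,0}-\ind{K=1}E_1 .
\end{align*}
\end{lem}
\begin{proof}
An exchange occurs when $\xi_c\in(H,1/2)$ and the other $K-1$ values are unseen at that time. This has probability $E_K$. On this event $R_K$ selects $a_c$, whereas the reduced run selects each of the other $K-1$ values with equal probability, or nothing if $K=1$. After an early stop $R_K$ cannot select $a_c$, because $a_c$ has already been seen. This gives the first inequality.

For the second, we bound the probability that $R_K$ selects $a_i$ after an early stop. In that case $G(V,\cdot)$ holds just before time $\xi_i$, for some $V\subseteq[K]\setminus\{c,i\}$. By Lemma \ref{lem:early}(i), each set $V$ of size $r\le1$ contributes at most
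\[
\int_0^{1/2}x^{K-2-r}\Phi_r(x)\,dx=\widetilde m_{r,K-1-r}.
\]
If $|V|\ge2$, then for some $V'\subseteq[K]\setminus\{c,i\}$ one of two things has happened. Either $|V'|=2$ and $G(V',\cdot)$ became true, or $|V'|\ge3$ and the early stop occurred with the set $V'$. By Lemma \ref{lem:early}, each $V'$ of size $r$ contributes at most $m_{r,K-1-r}$.

For the third, the reduced run stops whenever $R_K$ does, except after an exchange with $K=1$. It also stops, while $R_K$ does not, if $G([K]\setminus\{c\},\cdot)$ ever becomes true. By Lemma \ref{lem:early} this has probability at least $m_{K-1,0}$.
\end{proof}

\subsection{Analysis of the remaining cards}

We say that a \emph{leak} occurs if $\ALG$ stops on one of the cards $K+1,\dots,n$. If there is no leak, then $\ALG=Z$. Define
\[
\omega_r=T_r+2T_{r+1},\qquad I_{r,s}=\sum_{q\ge r+2}\int_0^{x_q}\frac{x^{s+1}}{1-x}\,dx .
\]

\begin{lem}\label{lem:leak}
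Let $V\subseteq[K]\setminus\{c\}$, $r=|V|$ and $s=K-1-r$. The probability of a leak at a time when the seen indices in $[K]\setminus\{c\}$ are $V$ is at most $\omega_rI_{r,s}$. The probability of such a leak with $a_c$ unseen is at most $T_rI_{r,s}$.
\end{lem}
\begin{proof}
A card $l>K$ is never certified, so it can be selected only in Step 3, with $a_l$ revealed. Since $a_l<b$, Steps 1 and 2 ensure that the key card has not yet been flipped. In particular, $R_K$ has not stopped.

Suppose $a_l$ is the $t$-th largest of the seen values among $a_{K+1},\dots,a_n$. The key card and the cards in $V$ have level above $a_l$. So a leak at time $x$ requires $x\le x_{r+1+t}$. For each $t$, the density with which such a value is revealed at time $x$ is
\[
\sum_{S\subseteq\{K+1,\dots,n\},\ |S|\ge t}x^{n-K-|S|}(1-x)^{|S|-1}\le\frac1{1-x}.
\]
These arrivals are independent of $\xi_1,\dots,\xi_K$.

Now fix $x\le x_{r+2}$. Consider the event that the seen indices in $[K]\setminus\{c\}$ are $V$, the key card has not been flipped, and $R_K$ has not stopped. By Lemma \ref{lem:survive}, the part of this event with $\xi_c<x$ has probability $x^{s+1}T_r$. The part with $\xi_c\in(1/2,1/2+x)$ has probability $x^{s+1}T_{r+1}/(1-x_q)\le2x^{s+1}T_{r+1}$, where $q$ is the rank of $a_c$ in $V\cup\{c\}$. Multiplying by the density above, integrating over $x\le x_{r+1+t}$ and summing over $t\ge1$ gives both bounds.
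\end{proof}

\subsection{The combined bound}
\label{sec:combined}

Define
\begin{gather*}
A_K=\sum_{r=0}^{K-2}\binom{K-2}{r}\bigl(\widetilde m_{r,K-1-r}+\omega_rI_{r,K-1-r}\bigr),\\
B_K=\sum_{r=0}^{K-1}\binom{K-1}{r}T_rI_{r,K-1-r},\qquad
\Lambda_K=\sum_{r=0}^{K-1}\binom{K-1}{r}\omega_rI_{r,K-1-r},
\end{gather*}
and
\begin{gather*}
P_K=p_K-E_K-B_K,\qquad Q_K=p_K+\frac{E_K}{K-1}-A_K\quad(K\ge2),\\
S_K=1-T_K+m_{K-1,0}-\Lambda_K-\ind{K=1}E_1 .
\end{gather*}
If a leak occurs and the reduced run later selects $a_i$, then $a_i$ was unseen at the time of the leak. Also, the reduced run only selects values that are at least $b$. Hence Lemmas \ref{lem:reduced} and \ref{lem:leak} give
\begin{align}
\PP(\ALG=a_c)&\ge p_{K,c}-p_K+P_K,\label{eq:key}\\
\PP(\ALG=a_i)&\ge p_{K,i}-p_K+Q_K\qquad(i\le K,\ i\ne c),\label{eq:other}\\
\PP(\ALG\ge b)&\ge S_K.\label{eq:stop}
\end{align}
Let $\alpha=0.669$ and $C_j=1-T_j-j(p_j-\alpha/2)$.

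\begin{lem}\label{lem:numbers}
The following inequalities hold.
\begin{enumerate}
\item[(i)] $P_K\ge\alpha/2$ for all $K\ge1$, and $Q_K\ge\alpha/2$ for all $K\ge2$.
\item[(ii)] $S_K\ge\alpha$ for $K\le6$.
\item[(iii)] $C_j\ge\alpha(1-2^{-j})$ for $j\le6$, and $C_7\ge\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $m_{r,s}$ is the integral of an explicit piecewise polynomial. For instance, since $y_r\le x_r$ for $2\le r\le5$, we have $w_r=\prod_{q\le r}(1-x_q-x)$ on $(0,y_r]$. Each $I_{r,s}$ is obtained from
\[
\int_0^y\frac{x^{s+1}}{1-x}\,dx=-\ln(1-y)-\sum_{t=1}^{s+1}\frac{y^t}{t}.
\]
Table \ref{tab:moments} lists these integrals, and Table \ref{tab:terms} lists the resulting terms. Table \ref{tab:check} then verifies (ii), (iii), and the cases $K\le6$ of (i). The inequality for $C_1$ is an exact equality.

It remains to prove (i) for $K\ge7$. Only the terms with $r\le6$ appear in $\delta_K$. When $K$ increases by one, the $r$-th term is multiplied by $Kx_{r+1}/(K+2-r)$. This factor is below $1/2$ for $r=0$, and at most $\frac73\cdot0.166<1/2$ for $1\le r\le6$. Since $\delta_7<0.00019$, we get $p_K\ge p_7-2\delta_7>0.33522$ for all $K\ge 7$.

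Only the terms with $r\le5$ appear in $A_K$ and $B_K$. When $K\ge7$ increases by one, their binomial coefficients grow by a factor of at most $6/(6-r)$, and their integrands gain a factor $x$. The integrands vanish for $x>0.252$ if $r\le2$, and for $x>0.078$ if $r\ge3$. So $A_K$ and $B_K$ decrease, and clearly so does $E_K$. It follows that $P_K\ge0.33522-E_7-B_7$ and $Q_K\ge0.33522-A_7$, which gives the last row of Table \ref{tab:check}.
\end{proof}

\begin{table}[tp]
\centering\small
\begin{tabular}{c|rrrrrrr}
\toprule
$10^6m_{r,s}$ & $s=0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\
\midrule
$r=0$ & 252000.0 & 31752.0 & 5334.3 & 1008.2 & 203.3 & 42.7 & 9.2\\
$1$ & 101832.0 & 11623.5 & 1782.0 & 305.0 & 55.2 & 10.3 &\\
$2$ & 50705.2 & 3630.3 & 368.2 & 43.9 & 5.8 &&\\
$3$ & 24754.0 & 908.0 & 45.8 & 2.6 &&&\\
$4$ & 10677.2 & 170.8 & 3.7 &&&&\\
$5$ & 1344.6 & 2.7 &&&&&\\
\midrule
$10^6I_{r,s}$ & $s=0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\
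\midrule
$r=0$ & 23927.9 & 2187.4 & 248.3 & 31.4 & 4.2 & 0.6 & 0.1\\
$1$ & 8406.0 & 443.5 & 29.1 & 2.2 & 0.2 & 0.0 &\\
$2$ & 3265.2 & 104.7 & 4.1 & 0.2 & 0.0 &&\\
$3$ & 1389.8 & 29.3 & 0.7 & 0.0 &&&\\
$4$ & 688.0 & 12.0 & 0.2 &&&&\\
$5$ & 344.0 & 6.0 &&&&&\\
\bottomrule
\end{tabular}
\caption{The integrals needed for $K\le7$. Each entry has error below $0.1$.}
\label{tab:moments}
\end{table}

\begin{table}[tp]
\centering\small
\begin{tabular}{c|cccccc}
\toprule
$K$ & $T_K$ & $p_K$ & $E_K$ & $A_K$ & $B_K$ & $\Lambda_K$\\
\midrule
1 & 0.500000 & 0.500000 & 0.035000 & -- & 0.023928 & 0.047856\\
2 & 0.417000 & 0.375000 & 0.016888 & 0.036127 & 0.006390 & 0.015588\\
3 & 0.376134 & 0.347278 & 0.008152 & 0.015379 & 0.002053 & 0.005498\\
4 & 0.353566 & 0.339305 & 0.003937 & 0.006012 & 0.000729 & 0.002052\\
5 & 0.340484 & 0.336774 & 0.001902 & 0.002432 & 0.000306 & 0.000888\\
6 & 0.331631 & 0.335925 & 0.000919 & 0.000700 & 0.000143 & 0.000419\\
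7 & 0.323009 & 0.335601 & 0.000445 & 0.000125 & 0.000014 & --\\
\bottomrule
\end{tabular}
\caption{The terms of the combined bound. Each entry has error below $10^{-6}$.}
\label{tab:terms}
\end{table}

\begin{table}[tp]
\centering\small
\begin{tabular}{c|ccc||c|cc}
\toprule
$K$ & $P_K$ & $Q_K$ & $S_K$ & $j$ & $C_j$ & required\\
\midrule
1 & 0.44107 & -- & 0.66914 & 1 & 0.33450 & 0.33450\\
2 & 0.35172 & 0.35576 & 0.66924 & 2 & 0.50200 & 0.50175\\
3 & 0.33707 & 0.33597 & 0.66907 & 3 & 0.58553 & 0.58538\\
4 & 0.33463 & 0.33460 & 0.66913 & 4 & 0.62721 & 0.62719\\
5 & 0.33456 & 0.33481 & 0.66930 & 5 & 0.64814 & 0.64810\\
6 & 0.33486 & 0.33540 & 0.66929 & 6 & 0.65981 & 0.65855\\
$\ge7$ & 0.33476 & 0.33509 & -- & 7 & 0.66928 & 0.66900\\
\midrule
required & 0.33450 & 0.33450 & 0.66900 &&&\\
\bottomrule
\end{tabular}
\caption{Lower bounds on $P_K$, $Q_K$, $S_K$ and $C_j$. The required values are rounded up.}
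\label{tab:check}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $j\le K$. Summing \eqref{eq:key} and \eqref{eq:other} over the indices up to $j$, and using Lemma \ref{lem:numbers}(i) and \eqref{eq:cum}, we get
\[
\PP(\ALG\ge a_j)\ge\sum_{i=1}^jp_{K,i}-jp_K+\frac{j\alpha}2=C_j .
\]
By Lemma \ref{lem:numbers}(iii), this is at least $\alpha(1-2^{-j})$ for $j\le6$. If $K\ge7$, then $\PP(\ALG\ge a_7)\ge\alpha$, which covers all $j\ge7$ as well as the value $b$. If $K\le6$, then $\PP(\ALG\ge b)\ge\alpha$ by \eqref{eq:stop} and Lemma \ref{lem:numbers}(ii). Observation \ref{obs:dom} now gives the first claim.

For the single-sample problem, write the sample and the online value of each distribution on one card, and break ties with independent uniform labels. Conditional on the unordered pairs, we have an instance of the two-sided game. The claim follows by taking expectations.
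\end{proof}

\section{An upper bound for all algorithms}

In this section we prove Theorem \ref{thm:upper}. An algorithm that sees numerical values can learn from their ratios. We limit what it learns by placing the values on a geometric grid whose top is unknown. We also add, with small probability, a very large value, which penalizes stopping early.

It is convenient to work with a \emph{one-sided game}. An instance is a finite set of positive values, unknown to the player, each with an independent uniform $\xi\in(0,1)$. The values with $\xi>1/2$ are shown at the start. Every other value is hidden, and is offered when the clock shows its $\xi$.

\begin{lem}\label{lem:onesided}
Suppose there is a $\beta$-competitive algorithm for the two-sided game. For every finite family of one-sided instances and every $\eta>0$, there is a strategy that earns at least $\beta\,\E(\max\DD)-\eta$ in expectation on each instance of the family.
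\end{lem}
\begin{proof}
The player prepares $n$ dummy cards with distinct numbers, all smaller than $\eta/2$ and than every value in the family. She shuffles and orients them at random. Each shown value overwrites the face-up side of the card in an independent uniform position. Each hidden value overwrites the hidden side of the card in position $\lceil n(1-2\xi)\rceil$. When a value is offered, she runs the two-sided algorithm up to that position, and accepts if it stops there.

Each value receives an independent uniform position and side. As $n\to\infty$, the positions are distinct with probability tending to $1$. Conditional on this event and on the resulting set of cards, the order and the orientations are uniform, so the guarantee of the algorithm applies. On this event the player earns at most $\eta/2$ less than the algorithm. Taking $n$ large proves the lemma.
\end{proof}

Let $\rho=3/10$. For $x\in(0,1/2]$, integers $i\ge1$ and finite sets $\MM$ of positive integers, define
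\begin{gather*}
D(x)=\int_0^x\Bigl(\frac12+\frac1{1-\rho y}\Bigr)\frac{dy}{1-y}=\frac12\ln\frac1{1-x}+\frac1{1-\rho}\ln\frac{1-\rho x}{1-x},\\
g_i(x)=\frac1x\int_0^x\Bigl(\frac{\rho^i}{1-\rho y}-D(y)\Bigr)_+dy,\qquad
U(x,\MM)=(1-\rho x)\Bigl(D(x)+\sum_{i\in\MM}g_i(x)\Bigr).
\end{gather*}
The function $U$ will bound the future reward of the player, in units of the largest value seen. Put $\Gamma=\frac12\sum_{i\ge1}g_i(1/2)$, and note that $D(1/2)=\frac12\ln2+\frac{10}7\ln1.7<1.10462$.

\begin{lem}\label{lem:potential}
We have $\Gamma<0.033$ and $0\le U\le1$. Moreover, writing $U=U(x,\MM)$,
\begin{equation}\label{eq:drift}
\frac{\partial U}{\partial x}\ge\frac{1-\rho x}{2(1-x)}+\sum_{j\ge1}\frac{(\rho x)^j}{x}\bigl(\rho^{-j}-U\bigr)+\frac1x\sum_{i\in\MM}\Bigl(\max\{\rho^i,U(x,\MM\setminus\{i\})\}-U\Bigr).
\end{equation}
\end{lem}
\begin{proof}
On $[0,1/2]$ we have $D'(y)\ge(1.5+0.3y)(1+y)$, and hence $D(y)\ge1.5y+0.9y^2$. Also $1/(1-\rho y)\le1+0.36y$. So the integrand in $g_1$ is at most $(0.3-1.392y-0.9y^2)_+$, whose integral is below $0.0299$. For $i\ge2$ the integrand in $g_i$ is at most $(\rho^i-1.46y)_+$. The integrals of these functions add up to $\sum_{i\ge2}\rho^{2i}/2.92<0.0031$. Thus $\Gamma<0.033$, and we also see that $g_i\le\rho^i$.

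For $x\le1/4$ we get $U\le D(1/4)+3/7<0.45+3/7<1$. For $x\ge1/4$ we have $U\le(1-\rho x)(D(x)+0.033/x)$. The derivative of this bound is at least $0.85(1.5-0.528)-0.3(1.105+0.132)>0$, and its value at $1/2$ is below $0.996$.

To prove \eqref{eq:drift}, note that the sum over $j$ equals $\frac1{1-x}-\frac{\rho U}{1-\rho x}$. Therefore $\partial U/\partial x$ equals the first two terms on the right plus $(1-\rho x)\sum_{i\in\MM}g_i'(x)$. Finally, since $U(x,\MM\setminus\{i\})\ge(1-\rho x)D(x)$,
\[
\max\{\rho^i,U(x,\MM\setminus\{i\})\}-U\le(1-\rho x)\Bigl[\Bigl(\frac{\rho^i}{1-\rho x}-D(x)\Bigr)_+-g_i(x)\Bigr]=(1-\rho x)\,x\,g_i'(x).\qedhere
\]
\end{proof}

Let $L_N=\{\rho^{-1},\dots,\rho^{-N}\}$. For a strategy run on $L_N$, let $X$ be the time at which it stops, with $X=0$ if it does not stop. Let $Y_N$ be the selected value plus the \emph{bonus} $\frac12\rho^{-N}(\frac12-X)$.

\begin{lem}\label{lem:bayes}
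For every strategy and every $M$, we have $\sum_{N=1}^M\rho^N\E(Y_N)\le\frac{M+2}{2}\bigl(D(1/2)+\Gamma\bigr)$.
\end{lem}
\begin{proof}
Extend the strategy arbitrarily to all $N\ge0$. Let $\rho^{-h}$ be the largest value shown at the start, with $h=0$ if none is shown. If $N\le M$ then $h\le M$. Since $Y_N\ge0$, it is enough to bound, for each $h\in\{0,\dots,M\}$, the total contribution of all $N\ge h$.

Fix $h\ge1$. The weight of $N=h+k$ is $\rho^N2^{-k-1}=\frac12\rho^h(\rho/2)^k$. These weights add up to $\rho^h/(2-\rho)$. After normalizing them, we may regard $k$ as a random variable with probabilities proportional to $(\rho/2)^k$.

At time $x$, let $v$ be the largest value seen, and let $\MM$ be the set of $i\ge1$ such that $v\rho^i$ belongs to the instance and is unseen. The player knows $v$ and $\MM$. Each unseen value contributes a factor $x$ to the likelihood of the history. So, given the history, the number of values above $v$ equals $k$ with probability $(1-\rho x)(\rho x)^k$. Each unseen value arrives at rate $1/x$. Consequently:
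\begin{itemize}
\item the value $v\rho^{-j}$ arrives at rate $(\rho x)^j/x$, for each $j\ge1$;
\item the value $v\rho^i$ arrives at rate $1/x$, for each $i\in\MM$;
\item until the player stops, the bonus accrues at conditional expected rate $\frac v2\cdot\frac{1-\rho x}{1-x}$.
\end{itemize}
Consider the process equal to the integral of this last rate plus $vU(x,\MM)$, where the second term is replaced by the selected value once the player stops. When $v\rho^{-j}$ arrives, the second term becomes at most $v\rho^{-j}$ whatever the player does, because $U\le1$. When $v\rho^i$ arrives, it becomes at most $v\max\{\rho^i,U(x,\MM\setminus\{i\})\}$. So by \eqref{eq:drift} the process is a non-negative supermartingale as the clock runs down. It follows that the conditional expectation of $Y_N$ at the start is at most $\rho^{-h}U(1/2,\MM)$.

At the start each $i<h$ lies in $\MM$ with probability $1/2$. Hence the contribution of $h$ is at most
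\[
\frac{\rho^h}{2-\rho}\cdot\rho^{-h}\Bigl(1-\frac\rho2\Bigr)\bigl(D(1/2)+\Gamma\bigr)=\frac{D(1/2)+\Gamma}{2}.
\]
For $h=0$ the same argument applies with initial value $v=1$. The weights are now $(\rho/2)^k$, so the bound is twice as large. Summing over $h$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose there is a $\beta$-competitive algorithm. Fix $M$ and $\varepsilon\in(0,1/2)$, and let $L_N^+=L_N\cup\{\rho^{-N}/(2\varepsilon)\}$. For $N\le M$, give weight $(1-\varepsilon)\rho^N$ to the instance $L_N$ and weight $\varepsilon\rho^N$ to the instance $L_N^+$. The weighted sum of the expected maximum hidden values is at least
\[
\sum_{N=1}^M\Bigl((1-\varepsilon)\sum_{j=0}^{N-1}\frac{\rho^j}{2^{j+1}}+\frac14\Bigr)\ge M\Bigl(\frac{1-\varepsilon}{2-\rho}+\frac14\Bigr)-1 .
\]

Now take any strategy and couple its runs on $L_N$ and $L_N^+$. If the extra value is hidden, the two runs agree until it is offered. So the extra value can be selected only if its $\xi$ lies in $(X,1/2)$. If it is not selected, the reward on $L_N^+$ is at most $\rho^{-N}$. The weighted reward from $L_N$ and $L_N^+$ together is therefore at most $\rho^N\E(Y_N)+\varepsilon$.

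Apply Lemmas \ref{lem:onesided} and \ref{lem:bayes}, and let $\eta\to0$, then $\varepsilon\to0$, and then $M\to\infty$. We obtain
\[
\beta\le\frac{\frac12\bigl(D(1/2)+\Gamma\bigr)}{\frac1{2-\rho}+\frac14}<\frac{1.10462+0.033}{57/34}<0.6786 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{A14} S.~Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM J.\ Comput.}, 43(2), 2014.

\bibitem{AKW14} P.~D.~Azar, R.~Kleinberg, and S.~M.~Weinberg. Prophet inequalities with limited information. In \emph{SODA}, 2014.

\bibitem{CHLT24} Z.~Chen, Z.~Huang, D.~Li, and Z.~G.~Tang. Prophet secretary and matching: the significance of the largest item. arXiv:2411.01191, 2024.

\bibitem{CCES20} J.~Correa, A.~Cristi, B.~Epstein, and J.~A.~Soto. The two-sided game of Googol and sample-based prophet inequalities. In \emph{SODA}, 2020. arXiv:1907.06001. Journal version in \emph{J.\ Mach.\ Learn.\ Res.}, 23(113), 2022.

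\bibitem{CCES21} J.~Correa, A.~Cristi, B.~Epstein, and J.~A.~Soto. Sample-driven optimal stopping: From the secretary problem to the i.i.d.\ prophet inequality. arXiv:2011.06516, 2021.

\bibitem{CDFS19} J.~Correa, P.~D\"utting, F.~Fischer, and K.~Schewior. Prophet inequalities for i.i.d.\ random variables from an unknown distribution. In \emph{EC}, 2019. arXiv:1811.06114.

\bibitem{CZ24} A.~Cristi and B.~Ziliotto. Prophet inequalities require only a constant number of samples. In \emph{STOC}, 2024. arXiv:2311.09141.

\bibitem{EHLM15} H.~Esfandiari, M.~Hajiaghayi, V.~Liaghat, and M.~Monemizadeh. Prophet secretary. In \emph{ESA}, 2015. arXiv:1507.01155.

\bibitem{Li26a} D.~Li. Exact tightness for single-sample max-prob prophet secretary and the two-sided game of Googol. arXiv:2611.40588, 2026.

\bibitem{Li26b} D.~Li. Breaking 0.70 in prophet secretary using only the mean: A simple two-stage running-max algorithm and precommitted limits. arXiv:2611.40741, 2026.

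\bibitem{M73} A.~G.~Mucci. Differential equations and optimal choice problems. \emph{Ann.\ Statist.}, 1(1), 1973.

\bibitem{NV23} P.~Nuti and J.~Vondr\'ak. Secretary problems: The power of a single sample. In \emph{SODA}, 2023. arXiv:2208.09159.

\bibitem{RWW20} A.~Rubinstein, J.~Z.~Wang, and S.~M.~Weinberg. Optimal single-choice prophet inequalities from samples. In \emph{ITCS}, 2020. arXiv:1911.07945.

\bibitem{W18} J.~Wang. The prophet inequality can be solved optimally with a single set of samples. arXiv:1812.10563, 2018.

\end{thebibliography}

\end{document}
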